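\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\oM}{\overline{M}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Conjecture}{Conjecture}

\begin{document}
\title{The number of rigid curves on a Calabi-Yau 3-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonsingular projective Calabi-Yau 3-fold contains
$\exp(d^{3/2+o(1)})$ infinitesimally rigid nodal curves of degree at most
$d$. Each is a reduced isolated point of both the Gromov-Witten and the
Donaldson-Thomas moduli space. The exponent in the lower bound is a universal
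fraction of the Bekenstein-Hawking entropy. The curves constructed are
reducible, and no lower bound for the virtual counts is claimed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Counting rigid curves}

\subsection{Virtual counts}
Let $X$ be a nonsingular projective 3-fold over $\C$ which is Calabi-Yau in
the sense that
$$K_X\cong\cO_X, \qquad H^1(X,\cO_X)=0 .$$
The moduli space $\oM_g(X,\beta)$ of stable maps and the Hilbert scheme
$I_n(X,\beta)$ both have virtual dimension $0$. The degrees of their virtual
classes are the Gromov-Witten and Donaldson-Thomas invariants of $X$.

An equivalence of the two theories for all 3-folds was conjectured in
\cite{MNOP}. It was proven for toric 3-folds in \cite{MOOP} and for toric
pairs in \cite{MR}. Pardon \cite{Par} proved the stable pairs form whenever
$-K_X$ is nef, which settles the Calabi-Yau case. These results compare
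virtual numbers. We study here the actual solutions of the enumerative problem
which the two theories share.

\subsection{Rigid curves}
A connected nodal curve $Y\subset X$ has a rank 2 normal bundle $N_Y$ with
determinant $\omega_Y$. We call $Y$ {\em rigid} if
$$H^0(Y,N_Y)=0 .$$
Then $H^1(Y,N_Y)=0$ by Serre duality. A rigid curve of arithmetic genus $g$ is
a reduced isolated point of $\oM_g(X,\beta)$ and of $I_{1-g}(X,\beta)$. It
contributes $1$ to both invariants and survives in every small deformation of
$X$.

Let $H$ be an ample class. Let $\bR(d)$ be the number of rigid curves with
$H\cdot Y\le d$, and let $\bR(d,g)$ be the number of these with arithmetic
genus at most $g$.

\subsection{Growth}
Curves of degree $d$ are expected to account for the states of a
5-dimensional black hole \cite{GV,KKV}. In Picard rank 1, the
Bekenstein-Hawking entropy of the static black hole is
\begin{equation}\label{bh}
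\frac{4\pi}{3\sqrt2}\cdot\frac{d^{3/2}}{\sqrt{H^3}}\ .
\end{equation}
Numerical tests can be found in \cite{AKP,HKMT}. Our main result shows that
the exponent $3/2$ governs the rigid curves of every $X$.

\begin{Theorem}\label{main}
Let $X$ be any Calabi-Yau 3-fold and $H$ any ample class. There is a constant
$C$ for which
$$\frac1{16}\cdot\frac{d^{3/2}}{\sqrt{H^3}}\ \le\ \log\bR(d)\ \le\
C\,d^{3/2}\log d$$
for all sufficiently large $d$.
\end{Theorem}

No genericity is assumed. The 3-fold may have no moduli, and it need not be
known to contain a rational curve. The lower bound is a multiple of \eqref{bh}
by an absolute constant.

We will see that the genus of a rigid curve is $O(d^{3/2})$. In lower genus,
the two bounds have the same order.

\begin{Theorem}\label{genus}
There is a constant $C$ with the following property. If $1<\alpha<\frac32$ and
$g=\lfloor d^\alpha\rfloor$, then
$$\left(\tfrac32-\alpha-o(1)\right)g\log d\ \le\ \log\bR(d,g)\ \le\ C\,g\log d$$
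as $d\to\infty$.
\end{Theorem}

These results fall short of the physical prediction, which concerns the
virtual counts. Other components of the moduli spaces may cancel the
contributions of our curves, see Section \ref{conn}. The curves we construct
are reducible, and we do not remove the factor $\log d$ from Theorem
\ref{main}.

\subsection{Earlier work}
Clemens \cite{Cl} found infinitely many rigid rational curves on the very
general quintic, and Katz \cite{Ka} found one in every degree. Rigid curves of
higher genus were constructed in \cite{Kl,Kn,Za}. These arguments start from a
special member of a particular family of 3-folds and apply to a general
member.

For arbitrary $X$, the closest result is Voisin's theorem \cite{V1,V2} that
isolated Noether-Lefschetz points are dense among hyperplane sections. It is
the one deep input to our lower bound. We use it together with Green's density
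argument \cite{CHM}. The curves on Voisin's surfaces move in large linear
systems, and our task is to stop them.

The analysis of normal bundles of nodal curves follows \cite{HH}. The use of a
rigid framework to place a point in a desired position is borrowed from the
theory of linkages \cite{KM}. Our frameworks realize an iterated function
system \cite{Hu}, and general position is obtained from the Schwartz-Zippel
argument \cite{Sc}. The upper bound uses floor diagrams \cite{BM,FM} and an
idea from Koll\'ar's work on incidences \cite{Ko}.

\subsection{Plan of the paper}
In Section 2, we reduce the Theorems to Propositions \ref{lower} and
\ref{upper} and prepare the parts of the construction. A pair of Voisin's
surfaces yields a nodal curve with a component which cannot move. Finitely
many such components support binary trees of immovable curves. The trees
provide $2^h$ positions for a curve at a cost of $O(h)$ in degree.

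The Propositions are proven in Section 3. About $k^2$ immovable curves of
bounded degree are made to cross about $k$ of Voisin's surfaces. On each
surface, a curve of degree about $k$ is drawn through a fixed proportion of
the crossing points. The $\exp(ck^3)$ choices give the lower bound.
Consequences and open questions are collected in Section 4.

\section{Rigid configurations}

\subsection{Overview}
The statements of the Theorems are unchanged if $H$ is replaced by a multiple.
We write
$$V=H^0(X,H),\qquad \kappa=H^3,\qquad \rho=\dim V-3 .$$
After passing to a large multiple, we may assume:
\begin{enumerate}
\item[(a)] for every subscheme $Z\subset X$ of length at most $6$, the map
$V\to H^0(Z,H)$ is surjective and $\cI_Z(H)$ is globally generated,
\item[(b)] $\rho\ge\kappa/7$,
\item[(c)] Voisin's theorem, stated in Section \ref{surf}, holds for $H$.
\end{enumerate}
Condition (b) follows from Riemann-Roch. The groups $H^1(X,iH)$ and
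$H^2(X,iH)$ vanish for all $i\in\Z$. Implied constants below depend only on
$X$, $H$, and the fixed choices of Section \ref{trees}.

\begin{Proposition}\label{lower}
Let $k\to\infty$, and let $b$ be an integer with $2\le b\le k^\rho$. There are
at least
$$b^{\,(2-o(1))\,b\kappa k^3}$$
rigid curves of degree at most $(8+o(1))\,b\kappa k^2$ and genus at most
$(4+o(1))\,b\kappa k^3$.
\end{Proposition}

\begin{Proposition}\label{upper}
A rigid curve of degree $d$ has genus at most $1+2\sqrt6\,d^{3/2}$. Moreover,
$\log\bR(d,g)\le C(d+g)\log d$ for $d\ge2$.
\end{Proposition}

Both upper bounds follow from Proposition \ref{upper}. For the lower bound of
Theorem \ref{main}, take $b=8$ and $k$ as large as the degree bound $d$
permits. Then
$$\log\bR(d)\ \ge\ \left(\frac{\log8}{32}-o(1)\right)\frac{d^{3/2}}{\sqrt\kappa}\ ,$$
and $\log 8>2$. For Theorem \ref{genus}, choose the multiple of $H$ so that
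$\rho>\frac{3-2\alpha}{\alpha-1}$, and take
$$k\sim\frac{2g}{d},\qquad b\sim\frac{d^3}{32\kappa g^2}\ .$$

\subsection{Gluing}
Let $Y=\bigcup Y_a$ be a nodal curve in $X$, written as a union of subcurves
without common components. Let $x$ be a node where $Y_a$ meets $Y_{a'}$, and
let
$$Q_x=T_xX/T_xY ,$$
a space of dimension 1. A section $w$ of $N_{Y_a}$ has a value $w[x]\in Q_x$.
After ordering the two branches at each such node, we obtain a map
$$\phi:\bigoplus_aH^0(N_{Y_a})\to\bigoplus_xQ_x,\qquad
\phi(w)_x=w_a[x]-w_{a'}[x] .$$

\begin{Lemma}\label{glue}
If $\phi$ is an isomorphism, then $H^0(N_Y)=0$.
\end{Lemma}

\begin{proof}
Let $v\in H^0(N_Y)=\mathrm{Hom}(\cI_Y,\cO_Y)$. Choose coordinates at $x$ in
which $Y$ is given by $z_1z_2=z_3=0$. Put $\lambda=v(z_1z_2)$ and
$\zeta=v(z_3)$. On the two branches, $v$ restricts to the rational normal
fields
\begin{equation}\label{pole}
v_a=\frac{\lambda}{z_1}\,\partial_2+\zeta\,\partial_3,\qquad
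v_{a'}=\frac{\lambda}{z_2}\,\partial_1+\zeta\,\partial_3 .
\end{equation}
For $w_a\in H^0(N_{Y_a})$, the volume form of $X$ turns $v_a\wedge w_a$ into a
rational section of $\omega_{Y_a}$. By \eqref{pole}, the residues on the two
branches at $x$ add up to $\lambda(x)\,\phi(w)_x$ times a nonzero constant.

The sum of all the residues vanishes for every $w$. Since $\phi$ is
surjective, $\lambda(x)=0$ at every node $x$ between different subcurves. The
fields $v_a$ are therefore regular. They lie in the kernel of $\phi$ by
\eqref{pole}, so they vanish.
\end{proof}

\subsection{Rigid surfaces}\label{surf}
A nonsingular surface $S\in|H|$ has $K_S=H$ and $H^1(\cO_S)=0$. For
$\lambda\in H^1(\Omega_S)$, cup product with the Kodaira-Spencer class defines
a map
$$\mu_\lambda:H^0(S,H)\to H^2(S,\cO_S)$$
between spaces of equal dimension. If $\lambda=c_1(L)$, then $\mu_\lambda$ is
the obstruction to extending $L$ over first order deformations of $S$ in $X$.
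In particular, $\mu_H=0$. We say $(S,L)$ is {\em rigid} if $\mu_{c_1(L)}$ is
an isomorphism. Then $(S,nL+iH)$ is rigid for all $n\ne0$ and all $i$.

Voisin's theorem is the following statement \cite{V2}, see also \cite{V1}.
{\em Let $X$ be a nonsingular projective 3-fold with trivial canonical bundle
and $H^2(\cO_X)=0$. If $H$ is a sufficiently large multiple of an ample class
and $S\in|H|$ is general, then $\mu_\lambda$ is surjective for some
$\lambda\in H^1(\Omega_S)$.}

\begin{Lemma}\label{supply}
The surfaces which carry a rigid $A$ with $A\cdot H=0$ are dense in $|H|$ for
the classical topology.

Moreover, for $S_*$ in a dense open subset of $|H|$, every neighborhood of
$S_*$ has the following property. For some $c>0$ and all large $k$, it
contains at least $ck^{\rho+2}$ surfaces $S$ which carry a rigid $L$ with
$L-4H$ and $2kH-L$ ample and
$$L\cdot H=\kappa k,\qquad L^2=\kappa k^2+O(k) .$$
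\end{Lemma}

\begin{proof}
Consider the bundle of real primitive $(1,1)$-classes over the space of
nonsingular members of $|H|$. Its total space is connected. By Voisin's
theorem, the real analytic condition $\det\mu_\lambda\ne0$ holds on a dense
open subset.

Near a point $(S_*,\lambda_*)$ of this subset, parallel transport maps the
total space to $H^2_{\rm prim}(S_*,\R)$. The differential is the inclusion on
the fiber. The induced map from the tangent space of $|H|$ to
$H^2(S_*,\R)/H^{1,1}_\R\cong H^2(\cO_{S_*})$ is $\pm\mu_{\lambda_*}$. Hence the
map is a local diffeomorphism. Rational classes are dense, so the first claim
follows from the Lefschetz theorem on $(1,1)$-classes.

Inverting the map and projecting to $|H|$, we obtain a submersion $\sigma$
from a small ball $U$ about $\lambda_*$. The points of $U$ of the form
$\gamma/\sqrt k$, with $\gamma$ integral, are $O(k^{-1/2})$-dense. Their
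images under $\sigma$ are $O(k^{-1/2})$-dense in a fixed open set of real
dimension $2(\rho+2)$. We thus obtain at least $ck^{\rho+2}$ distinct
surfaces, each with a rigid $A$ of class $\gamma$. By compactness, the
harmonic representative of $\gamma$ is bounded by $O(\sqrt k)$ in the
Fubini-Study metric. Take $L=A+kH$.
\end{proof}

For these $L$, Kodaira vanishing gives $H^{>0}(S,L-iH)=0$ when $i\le3$. By
Castelnuovo-Mumford regularity, $L-H$ is globally generated, so $L$ is very
ample. By Riemann-Roch,
\begin{equation}\label{rr}
h^0(L)=\tfrac12\kappa k^2+O(k),\qquad h^0(L-H)=\tfrac12\kappa k^2+O(k) .
\end{equation}

\begin{Lemma}\label{stay}
Let $(S,L)$ be rigid with $L-H$ ample, and let $C\in|L|$ have equation
$\sigma$. Then
$$H^0(N_C)=H^0(N_{C/S})=H^0(S,L)/\C\sigma .$$
\end{Lemma}

\begin{proof}
By Kodaira vanishing, the restriction
\begin{equation}\label{restr}
H^0(S,H)\to H^0(C,H)
\end{equation}
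is an isomorphism. Let $s\in V$ define $S$, and let $v\in H^0(N_C)$. Then
$v(s)$ is the restriction of some $a\in H^0(S,H)$. The first order deformation
of $C$ given by $v$ is a relative Cartier divisor on the deformation of $S$
given by $a$. So $L$ extends, and $a=0$ by rigidity. The second equality holds
because $H^1(\cO_S)=0$.
\end{proof}

\subsection{Anchors}
A {\em linear curve} is a transverse intersection $\Gamma=S'\cap S''$ of two
members of $|H|$. It is connected of degree $\kappa$ and genus $\kappa+1$,
with $\omega_\Gamma=2H$.

We call $\Gamma$ an {\em anchor} if it is equipped with rigid pairs $(S',L')$
and $(S'',L'')$ such that $L'$ and $L''$ are very ample of equal degree on
$\Gamma$, the classes $L'-H$ and $L''-H$ are ample, and
\begin{equation}\label{theta}
H^0(\Gamma,H+L''-L')=0 .
\end{equation}
The line bundle in \eqref{theta} has Euler characteristic $0$. By Serre
duality, the condition is symmetric in $L'$ and $L''$.

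\begin{Lemma}\label{anchor}
Let $\Gamma$ be an anchor. Let $C'\in|L'|$ and $C''\in|L''|$ be disjoint
nonsingular curves transverse to $\Gamma$, and let $Z=C'\cup\Gamma\cup C''$.
Every section of $N_Z$ vanishes on $\Gamma$, and restriction gives an
isomorphism
$$H^0(N_Z)\cong H^0(N_{C'/S'})\oplus H^0(N_{C''/S''}) .$$
\end{Lemma}

\begin{proof}
Let $s',s''\in V$ define the two surfaces, and let $v\in H^0(N_Z)$. Away from
$C''$, the section $s'$ lies in $\cI_Z$. So $v(s')$ is a section of $H$ on
$Z\setminus C''$. By \eqref{pole}, its restriction to $\Gamma$ has at most
simple poles at $\Gamma\cap C''$. By \eqref{restr}, its restriction to $C'$
agrees with a unique $a\in H^0(S',H)$. Hence
$$(v(s')-a)|_\Gamma\in H^0(\Gamma,H+L''-L')=0 .$$
In particular, there are no poles, so the function $\lambda$ of \eqref{pole}
vanishes at the nodes $\Gamma\cap C''$. By symmetry, it vanishes at the nodes
$\Gamma\cap C'$.

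Thus $v$ restricts to a regular section of $N_{C'}$. By Lemma \ref{stay}, this
section lies in $N_{C'/S'}$. Therefore $a=0$, and $v(s')$ vanishes on
$\Gamma$. The same holds for $v(s'')$, so $v$ vanishes on $\Gamma$. The
restriction map is then injective. It is surjective because moving $C'$ and
$C''$ in their linear systems deforms $Z$ equisingularly.
\end{proof}

\begin{Lemma}\label{dense}
The pairs $(S',S'')$ which define anchors are dense in $|H|\times|H|$ for the
classical topology.
\end{Lemma}

\begin{proof}
Let $(S',A')$ be rigid with $A'\cdot H=0$. Since $H^1(\cO_{S'})=0$, the
Jacobian of a very general hyperplane section $\Gamma$ of $S'$ is simple
\cite{CG}.

We claim $A'|_\Gamma$ is not torsion. Otherwise, a multiple $nA'$ is trivial
on the generic member of a Lefschetz pencil. If $H=D_1+D_2$ on $S'$, then
$D_1\cdot D_2=D_1\cdot K_{S'}-D_1^2$ is even. So all members of the pencil are
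irreducible, and $nA'$ is a multiple of the fiber class on the blow-up of the
base points. Then $(A')^2=0$. By the Hodge index theorem, $A'$ is numerically
trivial, contradicting rigidity.

The positive multiples of $A'|_\Gamma$ are therefore Zariski dense in the
Jacobian. For some $n'>0$, the bundle $H-n'A'$ is off the theta divisor:
$$H^0(\Gamma,H-n'A')=0 .$$
For fixed $n'$, the vanishing holds for $\Gamma=S'\cap S''$ with $S''$ in a
nonempty Zariski open set. Choose $S''$ in this set with a rigid $A''$
satisfying $A''\cdot H=0$. Positive multiples of $A''|_\Gamma$ come
arbitrarily close to $0$ in the compact group $\mathrm{Pic}^0(\Gamma)$. Hence
$$H^0(\Gamma,H-n'A'+n''A'')=0$$
for some $n''>0$. Take $L'=n'A'+iH$ and $L''=n''A''+iH$ with $i$ large. By
Lemma \ref{supply}, both surfaces were chosen from dense sets.
\end{proof}

\subsection{Trees}\label{trees}

\subsubsection{Incidence conditions}
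Linear curves form an open subset of the Grassmannian $G=\mathrm{Gr}(2,V)$.
Let $m=\dim G$. The Koszul complex shows
$$T_\Gamma G=H^0(N_\Gamma)=H^0(\Gamma,H)^{\oplus2} .$$
By (a), the values of a normal field at up to 6 points of $\Gamma$ may be
prescribed freely.

Suppose $\Gamma$ forms a node $x$ with a fixed curve. The nearby linear curves
which meet the fixed curve near $x$ form a nonsingular hypersurface in $G$.
Its tangent space is given by the {\em incidence condition} $w[x]=0$.

By (a) and Bertini's theorem, a linear curve can be drawn through up to three
points with prescribed tangents, otherwise missing any given finite set of
curves. In particular, every nonzero covector of $N_{\Gamma,x}$ is the
incidence condition of some linear curve.

\subsubsection{The model}
We fix a finite configuration of linear curves with no intersections except
the nodes listed below.

Start with a linear curve $\Gamma_*$. Choose $E_1,\dots,E_m$ meeting
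$\Gamma_*$ in nodes $x_1,\dots,x_m$ whose incidence conditions form a basis of
$H^0(N_{\Gamma_*})^*$. We carry out the following construction for each $E_i$,
dropping the index $i$.

Choose $E'$ meeting $E$ in three nodes $y_0,y_1,y_2$. Choose nowhere vanishing
fields $v\in H^0(N_E)$ and $v'\in H^0(N_{E'})$ such that $v[x]\ne0$ and the
ratios
\begin{equation}\label{ratios}
\frac{v[y_2]}{v'[y_2]},\qquad \frac{v'[y_0]}{v[y_0]},\qquad
\frac{v'[y_1]}{v[y_1]}
\end{equation}
are defined, nonzero, and of modulus less than $\frac14$. This is possible
since a general section of a globally generated rank 2 bundle on a curve has
no zeros.

A normal field which is pointwise proportional to $v$ lies in $\C v$. We can
therefore choose $m-1$ linear curves, each meeting $E$ in one node, whose
incidence conditions cut out exactly $\C v$. We call them {\em guides}. Choose
$m-1$ guides for $(E',v')$ in the same way. Finally, choose one more guide,
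the {\em root guide}, meeting $E$ in a node $z$ with $v[z]\ne0$.

Write each guide as the intersection of two general members of its pencil.
Also choose $S_*$ as in Lemma \ref{supply}. We may assume these surfaces are
nonsingular and distinct, and that they meet $\Gamma_*$ transversely away from
the $x_i$. We may also assume that none of them contains a curve of the model,
except for the guide which it defines.

\subsubsection{Iteration}
All curves and surfaces below are taken so close to the model that its
disjointness, transversality, and independence properties persist. We first
choose a small disc $D\subset\C$ about $0$, and then perturb the guides by an
amount which is small in terms of $D$.

The linear curves near $E$ which meet its first $m-1$ guides form a family
$E(t)$, $t\in D$. Here $t$ is a rational function on $G$ which, in the model,
satisfies $t(E)=0$ and $dt(v)=1$. Since $v$ vanishes nowhere, the curves
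$E(t)$ are pairwise disjoint and sweep out an embedded surface. We define
$E'(u)$, $u\in D$, in the same way.

By the implicit function theorem, there are holomorphic maps $\Phi$, $\Psi_0$,
$\Psi_1$ such that $E(t)$ meets $E'(u)$
\begin{itemize}
\item near $y_2$ if and only if $u=\Phi(t)$,
\item near $y_e$, for $e\in\{0,1\}$, if and only if $t=\Psi_e(u)$.
\end{itemize}
In the model, their derivatives at $0$ are the ratios \eqref{ratios}. We may
thus assume all three are injective $\frac14$-Lipschitz maps from $D$ to
$\frac12D$. The contraction $F_e=\Psi_e\circ\Phi$ has a unique fixed point
$p_e$, which is close to $0$.

The root guide meets exactly one curve $E(t_\emptyset)$ of the family. For
finite words $w$ in the letters $0$ and $1$, define
$$t_{we}=F_e(t_w),\qquad u_w=\Phi(t_w) .$$

\begin{Lemma}\label{tree}
The guides can be perturbed to anchors so that the points $t_w$ are pairwise
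distinct. Then $E'(u_w)$ meets each of $E(t_w)$, $E(t_{w0})$, $E(t_{w1})$ in
one node, and meets no other $E(t_{w'})$.
\end{Lemma}

\begin{proof}
The three incidence conditions at $y_0,y_1,y_2$ are independent on $E'$. So we
can move $E'$ slightly, keeping the nodes near $y_0$ and $y_2$ and destroying
the node near $y_1$. We move the guides of $E'$ along with it. The point $0$
is then fixed by $F_0$ but not by $F_1$. The condition $p_0\ne p_1$ is open.
By Lemma \ref{dense}, it can be achieved with anchors, whose surfaces are
arbitrarily close to those of the model.

Let $\eta=|p_0-p_1|$, and let $D_0\subset D$ be the disc of radius $2\eta$
about $p_0$. The image $F_e(D_0)$ lies within distance $\eta/4$ of $p_e$. The
two images are thus disjoint subsets of $D_0$ which miss a nonempty open
subset of $D_0$. The parameter $t_\emptyset$ depends submersively on the root
guide. By Lemma \ref{dense} again, the root guide can be perturbed to an
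anchor with $t_\emptyset$ in this open subset.

The point $t_w$ now determines whether $w$ is empty and, if it is not, its
last letter. Since $F_0$ and $F_1$ are injective, $t_w$ determines $w$. The
last claim follows from the description of the intersections above.
\end{proof}

We fix such anchors for $i=1,\dots,m$ once and for all. A {\em leaf of depth
$h$} is a curve $E_i(t_w)$ with $w$ of length $h$. Its {\em path} is the chain
of $2h+1$ curves
$$E_i(t_\emptyset),\ E'_i(u_\emptyset),\ \dots,\ E_i(t_w)$$
indexed by the initial segments of $w$. Each curve of a path has $m$
{\em supporting nodes}. Of these, $m-1$ lie on the guides which define its
family. The last lies on the preceding curve of the path, or on the root
guide. The incidence conditions at the supporting nodes form a basis.

\subsubsection{Transversals}
For $t=(t_1,\dots,t_m)\in D^m$, there is a unique linear curve $\Gamma(t)$
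near $\Gamma_*$ which meets every $E_i(t_i)$. We call it a {\em transversal}.
Since $v_i[x_i]\ne0$, the map $t\mapsto\Gamma(t)$ is a chart of $G$. For the
same reason, $\Gamma(t)$ meets no $E_i(t')$ with $t'\ne t_i$. It also misses
the anchors and all the curves $E_i'(u)$.

A surface is {\em admissible} if it is one of the surfaces of the fixed
anchors or if it lies in a small fixed neighborhood of $S_*$. For admissible
$S$, the $\kappa$ points of $\Gamma(t)\cap S$ are holomorphic functions of
$t$. None of them lies on a curve $E_i(t')$.

The restriction of $H^0(\Gamma_*,H)$ to $\Gamma_*\cap S_*$ has rank $\rho$.
Choose $\rho$ of these points which impose independent conditions. For $S$
near $S_*$, we call the corresponding points of $\Gamma(t)\cap S$
{\em marked}.

\begin{Lemma}\label{move}
Let $t$ range over $D^m$, or over a slice of $D^m$ on which one coordinate
$t_i$ is fixed.
\begin{enumerate}
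\item[(i)] A general $\Gamma(t)$ misses any given curve $B$, provided, in the
case of a slice, that $B$ does not contain $E_i(t_i)$.
\item[(ii)] Let $S,S'$ be admissible, possibly equal. A point of
$\Gamma(t)\cap S$ defines a submersion to $S$. Together with a point of
$\Gamma(t)\cap S'$, it defines a submersion to $S\times S'$ wherever the two
points are distinct.
\end{enumerate}
For $S$ near $S_*$, the marked points define a submersion $D^m\to S^\rho$.
\end{Lemma}

\begin{proof}
The tangent space to the slice consists of the normal fields which satisfy one
incidence condition at the node $\Gamma(t)\cap E_i(t_i)$. Their values at two
other points are arbitrary, which proves (ii).

The map from the total space of the family to $X$ is likewise a submersion,
except along the section given by this node. That section maps submersively to
$E_i(t_i)$. The preimage of $B$ thus has codimension at least 2, which proves
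(i). The last claim follows from the choice of the marked points.
\end{proof}

\section{Proofs of Propositions 1 and 2}

\subsection{General position}
A holomorphic function on $D^s$ has {\em complexity} at most $\delta$ if its
restriction to each coordinate disc either vanishes identically or has at most
$\delta$ zeros.

\begin{Lemma}\label{sz}
Let $f\not\equiv0$ have complexity at most $\delta$. Choose the $s$
coordinates independently and uniformly from subsets of $D$ with at least $a$
elements each. Then $f$ vanishes with probability at most $s\delta/a$.
\end{Lemma}

\begin{proof}
At most $\delta$ values of the first coordinate make $f$ vanish identically in
the others. Now use induction on $s$.
\end{proof}

We bound complexity as follows. Let one coordinate $t_i$ vary. Consider the
curve $E_i(t_i)$, a bounded number of transversals which meet it, and a
bounded number of their points on admissible surfaces. These data trace an
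injective arc. Locally, the arc is the solution set of a bounded number of
algebraic equations of bounded degree. By B\'ezout's theorem, it lies on an
irreducible algebraic curve of bounded degree.

The bundles $L$ of Lemma \ref{supply} have degree $O(k)$ on such a curve,
because $2kH-L$ is ample. Consider a multihomogeneous polynomial of degree
$\delta$ in the Pl\"ucker coordinates of the transversals and in the values of
sections of $L$ or $L-H$ at the points. After trivializing the line bundles
over the polydisc, we obtain a function of complexity $O(k\delta)$.

Two intersections of pairs of members of $|H|$ meet if and only if the Chow
form of $X$ vanishes on the four equations. This condition has bounded
complexity.

\subsection{The skeleton}
Let $k$ be large and $2\le b\le k^\rho$. Put
$$n=4bk^2,\qquad l=4bk,\qquad a=\lceil n^{3/4}\rceil,\qquad
h=\lceil C_0\log k\rceil ,$$
where $C_0$ is a large constant. By Lemma \ref{supply}, there are rigid pairs
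$$(S_1,L_1),\dots,(S_l,L_l)$$
with distinct admissible surfaces near $S_*$ and with the properties listed
there. Let
$$N_j=h^0(S_j,L_j-H)-\rho .$$
A finite subset of $S_j$ is {\em independent} if it imposes independent
conditions on $H^0(S_j,L_j-H)$.

\begin{Lemma}\label{skel}
There are $n$ pairwise disjoint transversals with the following properties.
\begin{enumerate}
\item[(i)] They miss the curves $S_j\cap S_{j'}$ for $j\ne j'$.
\item[(ii)] The curves $E_i(t_i)$ which they meet are leaves of depth $h$, at
most $ma$ in number.
\item[(iii)] For all but $o(l)$ indices $j$, their intersection with $S_j$
contains at least $(1-n^{-1/8})\,b$ disjoint independent sets of size $N_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For each $i$, choose $a$ leaves of depth $h$ independently at random. Let
$P_i\subset D$ be the set of their parameters, and let $P=\prod_iP_i$. We ask
that the chosen leaves be distinct and that each $\Gamma(t)$ with $t\in P$
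satisfy (i). We also ask that $\Gamma(t)$ and $\Gamma(t')$ be disjoint
whenever $t,t'\in P$ share at most one coordinate.

These are $k^{O(1)}$ conditions. By Lemma \ref{move}(i), each is the
nonvanishing of a nonzero function of bounded complexity. There are $2^h$
leaves in each tree. By Lemma \ref{sz}, all the conditions can be met if $C_0$
is large.

We now select $n$ elements of $P$ one at a time, in $b$ batches of $4k^2$. At
a given step, let $W_j\subset H^0(L_j-H)$ be the space of sections vanishing
at the marked points of the transversals already selected in the current
batch. Call $t\in P$ {\em bad for $j$} if $\dim W_j\ge\rho$ and the $\rho$
marked points of $\Gamma(t)\cap S_j$ do not impose independent conditions on
$W_j$.

By the last claim of Lemma \ref{move}, a bad $t$ is a zero of a nonzero
$\rho\times\rho$ determinant of complexity $O(k)$. So a random $t\in P$ is bad
for $j$ with probability
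$$O(k/a)=O(n^{-1/4}) .$$
It shares two coordinates with some earlier selection with probability
$O(n/a^2)=o(1)$. By Markov's inequality, we can select $t$ which shares at
most one coordinate with each earlier selection and is bad for only
$O(n^{-1/4}l)$ indices.

Call a batch {\em complete for $j$} if it ends with $\dim W_j<\rho$. Its
marked points then contain an independent set of size $N_j$. By (b) and
\eqref{rr},
$$\tfrac{15}4\,\rho k^2\ \ge\ \tfrac{15}{28}\,\kappa k^2\ >\ h^0(L_j-H) .$$
Hence a batch which is incomplete for $j$ has more than $k^2/4$ selections
which are bad for $j$. There are $O(n^{3/4}l)$ bad pairs $(t,j)$ in total. So
there are $O(n^{-1/4}\,bl)$ incomplete pairs of a batch and an index. Only
$O(n^{-1/8}l)$ indices can have more than $n^{-1/8}b$ incomplete batches.
\end{proof}

We fix these $n$ transversals and call their union the {\em skeleton}. Let $J$
be the set of indices which satisfy (iii).

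\subsection{The large components}
For each $j\in J$, let $\Sigma_j$ be any independent set of $N_j$ points in
the intersection of the skeleton with $S_j$.

\begin{Lemma}\label{complete}
There is a rigid curve $Y$ containing the skeleton with the following
properties.
\begin{enumerate}
\item[(i)] For $j\in J$, exactly one component $C_j$ of $Y$ lies in $S_j$. It
is a nonsingular member of $|L_j|$ which meets the skeleton precisely in
$\Sigma_j$.
\item[(ii)] Besides the skeleton and the $C_j$, the curve $Y$ has $o(n)$
components, all of bounded degree.
\item[(iii)] The number of nodes of $Y$ is $\sum_{j\in J}h^0(L_j)+O(n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Enlarge $J$ to a set $J^+$ by adding the finitely many rigid pairs
$(S_j,L_j)$ which belong to the anchors. Put $\Sigma_j=\emptyset$ for the new
indices. By Lemma \ref{skel}(i), the sets $\Sigma_j$ are pairwise disjoint.

For $j\in J$, independence implies
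$$H^1(\cI_{\Sigma_j}(L_j-H))=0 ,$$
and $H^2(\cI_{\Sigma_j}(L_j-2H))$ also vanishes. By regularity,
$\cI_{\Sigma_j}(L_j)$ is globally generated and has no $H^1$. The same is true
for the new indices. Let
$$U_j=H^0(\cI_{\Sigma_j}(L_j)),\qquad
r_j=\dim U_j-1=h^0(L_j)-|\Sigma_j|-1 .$$
By \eqref{rr}, $r=\max r_j$ is $O(k)$. A general member of $\PP(U_j)$ is
nonsingular and misses any given finite set disjoint from $\Sigma_j$.

\medskip
\noindent{\em Step 1: the choice of the curves.}
Choose $r$ further transversals $\Gamma(t^1),\dots,\Gamma(t^r)$, called
{\em pins}. Their $mr$ coordinates are taken independently at random among the
parameters of the leaves of depth $h$. For each $j\in J^+$, fix one of the
$\kappa$ branches of $\Gamma(t)\cap S_j$, and let $z_{j\nu}$ be its value at
$t^\nu$. Cramer's rule gives a section $\sigma_j\in U_j$ which vanishes at
$z_{j1},\dots,z_{jr_j}$. Its coefficients are multilinear in the values of a
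basis of $U_j$ at these points. Let $C_j$ be its zero locus.

Let $Y^\circ$ be the union of the anchors, the skeleton, the pins, and the
paths of all the leaves met by the skeleton or the pins. We claim that the
following conditions hold with positive probability.
\begin{enumerate}
\item[(1)] The pins are disjoint from each other and from the skeleton.
\item[(2)] Each $\sigma_j$ is nonzero and each $C_j$ is nonsingular. If $S_j$
belongs to an anchor, $C_j$ is transverse to that anchor.
\item[(3)] The curves $C_j$ are pairwise disjoint.
\item[(4)] The curve $C_j$ meets the components of $Y^\circ$ which do not lie
in $S_j$ only in $\Sigma_j\cup\{z_{j1},\dots,z_{jr_j}\}$.
\end{enumerate}

Each condition is the nonvanishing of finitely many functions. For (1), we use
the Chow form of $X$. For (2), we use the discriminant of $|L_j|$, which has
degree $c_2(J^1L_j)=O(k^2)$, and the discriminant on the anchor. For (3), we
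use the resultants of $\sigma_j$ and $\sigma_{j'}$ on the components of
$S_j\cap S_{j'}$, which have bidegree $O(k)$. For (4), we use the values of
$\sigma_j$. There are $k^{O(1)}h$ functions, each of complexity $k^{O(1)}$. We
check that none vanishes identically.

For (1), apply Lemma \ref{move}(i). By Lemma \ref{move}(ii), the points
$(z_{j\nu})_{\nu\le r_j}$ fill an open subset of $S_j^{r_j}$. A general
hyperplane section of a nondegenerate irreducible variety spans the
hyperplane. So $\sigma_j$ ranges over a Zariski dense subset of $\PP(U_j)$,
which settles (2).

A general pin misses $S_j\cap S_{j'}$. By Lemma \ref{move}(ii) again, the pair
$(\sigma_j,\sigma_{j'})$ ranges over a Zariski dense subset of
$\PP(U_j)\times\PP(U_{j'})$. A general $C_j$ meets $S_{j'}$ in a finite set
disjoint from $\Sigma_{j'}$, and a general $C_{j'}$ misses this set. This
settles (3).

Three kinds of points must be avoided in (4).
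\begin{itemize}
\item Points on the anchors, the skeleton, and the paths of the skeleton.
These are fixed points outside $\Sigma_j$, so a general member of $\PP(U_j)$
misses them.
\item The remaining points of the pins on $S_j$. By Lemma \ref{move}(ii), such
a point moves in an open subset of $S_j$ while $z_{j1},\dots,z_{jr_j}$ stay
fixed.
\item Points on the path of one of the $mr$ random leaves. Here we condition
on the choice of that leaf. Its path then meets $S_j$ in a fixed finite set
disjoint from $\Sigma_j$. Lemma \ref{move}(ii) holds with one coordinate
fixed, so $\sigma_j$ still ranges over a Zariski dense subset of $\PP(U_j)$.
\end{itemize}
By Lemma \ref{sz}, the probability that some condition fails is at most
$k^{O(1)}h\,2^{-h}$. This is less than 1 if $C_0$ is large, uniformly in the
choice of the $\Sigma_j$.

\medskip
\noindent{\em Step 2: rigidity.}
Fix pins which satisfy (1)--(4), and let
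$$Y=Y^\circ\cup\bigcup_{j\in J^+}C_j .$$
By Lemma \ref{tree} and conditions (1)--(4), $Y$ is nodal. Every anchor meets
one of the first two curves of a path, every transversal joins the $m$ trees,
and every $C_j$ meets a transversal. So $Y$ is connected.

We apply Lemma \ref{glue}. Each anchor, together with the two curves $C_j$ on
its surfaces, is taken as a single subcurve. Every other component is a
subcurve by itself. By Lemmas \ref{stay} and \ref{anchor}, the source of
$\phi$ is the direct sum of the following spaces, which we order as listed:
\begin{itemize}
\item $H^0(N_E)$ for the curves $E$ of the paths, by distance from the root,
\item $H^0(N_\Gamma)$ for the transversals $\Gamma$,
\item $H^0(L_j)/\C\sigma_j$ for $j\in J^+$.
\end{itemize}
To a curve of a path, assign its $m$ supporting nodes. To a transversal,
assign its $m$ nodes on the leaves. To $C_j$, assign the nodes
$\Sigma_j\cup\{z_{j1},\dots,z_{jr_j}\}$. Every node between different
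subcurves is assigned exactly once.

The other branch at an assigned node either comes earlier in the order or is
an anchor. On an anchor, all sections vanish by Lemma \ref{anchor}. So $\phi$
is block triangular. The diagonal blocks of the first two kinds are
isomorphisms by Section \ref{trees}.

At a node $x$ assigned to $C_j$, the transversal is transverse to $S_j$. Hence
$Q_x$ is the fiber of $N_{C_j/S_j}=L_j|_{C_j}$. The diagonal block is the
evaluation of $H^0(L_j)/\C\sigma_j$ at $h^0(L_j)-1$ points. Since Cramer's
rule gave $\sigma_j\ne0$, these points impose independent conditions, and the
block is an isomorphism. Therefore $Y$ is rigid.

Finally, there are $O(k)$ pins and $O((a+k)h)=o(n)$ curves in the paths.
Claims (i)--(iii) follow.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
We count the choices of $\Sigma_j$. Let $B_1,\dots,B_{b'}$ be disjoint
independent sets of size $N=N_j$ given by Lemma \ref{skel}(iii). Write
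$N=n_1+\dots+n_{b'}$.

Choose any $n_1$ points of $B_1$. By the exchange lemma, they extend to an
independent set of size $N$ by $N-n_1$ points of $B_2$. Fix such an extension,
and keep any $n_2$ of the new points. Continue with $B_3$, and so on. The
resulting independent sets of size $N$ are distinct, and their number is
$$\sum_{n_1+\dots+n_{b'}=N}\binom{N}{n_1,\dots,n_{b'}}=(b')^N .$$

Here $b'\ge(1-o(1))\,b$ and $b\ge2$, so $\log b'\ge(1-o(1))\log b$. By
\eqref{rr},
$$\sum_{j\in J}N_j=(1-o(1))\,l\cdot\tfrac12\kappa k^2=(2-o(1))\,b\kappa k^3 .$$
By Lemma \ref{complete}(i), the curve $Y$ determines all the $\Sigma_j$. We
therefore obtain the required number of rigid curves.

The degree of $Y$ is at most
$$\kappa n+l\kappa k+o(n)=(8+o(1))\,b\kappa k^2 .$$
For $j\in J$, the curve $C_j$ has genus $\frac12\kappa k^2+O(k)$. Adding the
genera of the components and the number of nodes, we find that $Y$ has genus
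at most
$$l\kappa k^2+O(n)=(4+o(1))\,b\kappa k^3 . \eqno\qed$$

\subsection{The genus of a rigid curve}
Let $Y$ be rigid of degree $d$ and genus $g$. A general 4-dimensional subspace
of $V$ defines a finite map $\pi:X\to\PP^3$ which embeds $Y$ and is \'etale at
the generic points of $Y$. Since $h^0(\cO_Y(s))\le d(s+1)$, some squarefree
form $F$ of degree $s\le\sqrt{6d}$ vanishes on $\pi(Y)$.

Let $Y_0$ be the union of the components along which the surface $F=0$ is
singular. If $Y_0$ is nonempty, it lies in the complete intersection $Z$ of
$F$ with a general first polar. Since $\omega_Z=\cO_Z(2s-5)$, we have
$H^1(\cO_Z(2s))=0$. Hence
$$H^1(\cO_{Y_0}(2s))=0 .$$

Let $\cI\subset\cO_Y$ be the ideal of $Y_0$. Evaluation on $\pi^*F$ defines a
map $N_Y\to\cI(s)$ with finite cokernel. Since $H^1(N_Y)=0$, we find
$H^1(\cI(s))=0$, and therefore $H^1(\cI(2s))=0$. The two vanishings give
$H^1(\cO_Y(2s))=0$. By Riemann-Roch,
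$$g-1\le2sd\le2\sqrt6\,d^{3/2} ,$$
which is the first claim of Proposition \ref{upper}.

\subsection{Proof of Proposition \ref{upper}}

\subsubsection{Degree bounds}
We use two standard facts. The first is a form of B\'ezout's theorem
\cite[Section 12.3]{Fu}. In a projective variety of pure dimension $e$ and
degree $\Delta$, a subset defined by forms of degree at most $\delta$ has at
most $\Delta\delta^e$ isolated points.

The second concerns the Severi variety $\mathcal V_{e,\gamma}$ of irreducible
nodal plane curves of degree $e$ and geometric genus $\gamma$. It has pure
dimension $3e+\gamma-1$. By \cite{BM,FM}, its degree is a sum over labeled
floor diagrams. Such a diagram has $e$ vertices and $e+\gamma-1$ edges of
weight at most $e$. It contributes the product of the squared weights times a
number of markings, which is at most $(3e+\gamma-1)!$. Since $\gamma\le e^2$,
\begin{equation}\label{severi}
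\deg\overline{\mathcal V}_{e,\gamma}\le(2e)^{O(e+\gamma)} .
\end{equation}

\subsubsection{Projections}
By the genus bound, we may assume $g=O(d^{3/2})$. Consider the rigid curves
$Y$ counted by $\bR(d,g)$. The {\em type} of $Y$ records the degrees $d_c$ and
geometric genera $g_c$ of its components $Y_c$, and the components through
each of its $\nu$ nodes. Since
$$\nu+\sum_cg_c\le g+d ,$$
there are $d^{\,O(d+g)}$ types. We fix one.

There are only countably many rigid curves. So we can choose three linear
projections $\pi_1,\pi_2,\pi_3:X\dashrightarrow\PP^2$ with the following
properties for all of them at once.
\begin{itemize}
\item Each $\pi_i$ is defined on $Y$ and maps it birationally to a nodal
curve. Let $F_{ci}$ be the equation of $\pi_i(Y_c)$.
\item The surfaces $\pi_1^*F_{c1}=0$ and $\pi_2^*F_{c2}=0$ meet in a curve
which contains $Y_c$ with multiplicity 1. No other component of this curve
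lies in $\pi_3^*F_{c3}=0$.
\item Each branch of $Y$ at a node is locally the transverse intersection of
the preimages of its images under $\pi_1$ and $\pi_2$.
\end{itemize}
The equations $F_{ci}$ and the nodes define a point of
$$\mathcal P=\prod_c\big(\overline{\mathcal V}_{d_c,g_c}\big)^3\times X^\nu ,$$
and this point determines $Y$. The dimension of $\mathcal P$ is $O(d+g)$. By
\eqref{severi}, its degree in the Segre embedding is $d^{\,O(d+g)}$.

Let $\mathcal Z\subset\mathcal P$ be the closed subset defined by two
conditions.
\begin{enumerate}
\item[(1)] For each $c$, the three sections $\pi_i^*F_{ci}$ vanish on a common
curve. Equivalently, their resultant with every element of $V$ is zero.
\item[(2)] Let $x\in X$ be the coordinate of a node between $Y_c$ and
$Y_{c'}$. For $i=1,2$, the gradient of $F_{ci}F_{c'i}$ vanishes at $\pi_i(x)$.
If $c=c'$, we use $F_{ci}$ instead of the product.
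\end{enumerate}
These equations have degree $O(d^2)$ in each factor. So $\mathcal Z$ has
$d^{\,O(d+g)}$ isolated points. It remains to show that the point of $Y$ is
isolated.

Take an analytic arc in $\mathcal Z$ through this point, with parameter
$\tau$. By (1), after a base change there is a family of curves $Y_{c,\tau}$
on which the three sections vanish. Its limit cycle is contained in the
complete intersection of the first two and is supported in the zero locus of
the third. So the limit is $Y_c$ with multiplicity 1. Hence $Y_{c,\tau}$ is
integral of degree $d_c$, and $\pi_i$ maps it birationally to the curve
$F_{ci}(\tau)=0$.

For small $\tau$, the plane curves $F_{c1}(\tau)=0$ lie in
$\mathcal V_{d_c,g_c}$. Their normalizations form a smooth family, which maps
rationally to $X$. The special fiber already accounts for the whole degree
$d_c$, so the rational map is a morphism. Thus $Y_{c,\tau}$ is the image of a
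deformation of the normalization map of $Y_c$.

Near a node of $Y$, the curve $Y_\tau=\bigcup_cY_{c,\tau}$ therefore has two
nonsingular branches. By (2), the point $\pi_i(x_\tau)$ lies on the images of
both branches for $i=1,2$. By the transversality required above, $x_\tau$ lies
on both branches. So all the nodes persist, and $Y_\tau$ is an equisingular
deformation of $Y$. Since $Y$ is rigid, $Y_\tau=Y$ and the arc is constant.
\qed

\medskip
The proofs of Theorems \ref{main} and \ref{genus} are complete.

\section{Consequences and questions}

\subsection{Connections}\label{conn}

\subsubsection{Moduli spaces}
There are polynomially many effective classes of degree at most $d$, and the
genus of a rigid curve is polynomially bounded. So the growth in Theorem
\ref{main} is already attained in single moduli spaces. The polynomial loss is
absorbed by the strict inequality $\log 8>2$.

\begin{Corollary}
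For every large $d$, there are a genus $g$ and a class $\beta$ of degree at
most $d$ such that $\oM_g(X,\beta)$ and $I_{1-g}(X,\beta)$ each have at least
$$\exp\left(\frac{d^{3/2}}{16\sqrt{H^3}}\right)$$
reduced isolated points.
\end{Corollary}

\subsubsection{Chow varieties}
In \cite[Section 4.2]{MOOP}, the GW/DT correspondence is refined to an
identity in the homology of the Chow variety. Our curves are isolated in both
moduli spaces, but their cycles are not isolated in the Chow variety. Once
nodes are allowed to separate, the components move, and the genus drops.

The nearby cycles support positive dimensional families of maps with
contracted components and of subschemes with free points. These families
contribute to the same invariants as $Y$, possibly with the opposite sign. For
this reason, Theorem \ref{main} gives no lower bound for the invariants
themselves.

\subsection{Conjectures}
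The exponent in our lower bound depends on $X$ only through $H^3$. All finer
geometry enters through a part of the curve of degree $o(d)$. This suggests
that the true growth rate is also universal.

\begin{Conjecture}
The limit
$$\lim_{d\to\infty}\frac{\sqrt{H^3}}{d^{3/2}}\,\log\bR(d)$$
exists, is finite, and is independent of $X$ and $H$.
\end{Conjecture}

By Theorem \ref{main}, the limit would be at least $\frac1{16}$. We have made
no attempt to optimize this constant.

\end{document}
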